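# Hopf–Galois structures of arbitrary type on nilpotent, abelian and cyclic extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byott proved that the number of Hopf–Galois structures of nilpotent type on a nilpotent Galois extension is a product of contributions from the Sylow subgroups. We remove the hypothesis on the type: in general the number is a sum of such products, indexed by data depending only on the type. We classify all Hopf–Galois structures on abelian extensions in terms of the prime-power case, and count those on a cyclic extension of any degree in closed form. We also determine when a nilpotent extension has only nilpotent structures, and find all abelian Galois groups for which only one type occurs.

## 1. Introduction

All groups are finite. Let $e(\Gamma,G)$ be the number of Hopf–Galois structures of type $G$ on a Galois extension with group $\Gamma$, and let $e(\Gamma)=\sum_G e(\Gamma,G)$. Throughout, $n=|\Gamma|$.

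### Previous results

The main theorem of Byott [6] states that
$$e(\Gamma,G)=\prod_{p\mid n}e(\Gamma_p,G_p)\qquad\text{if $\Gamma$ and $G$ are both nilpotent.}\tag{1}$$
To my knowledge, the best results for nilpotent $\Gamma$ and unrestricted $G$ are the following.

* Tsang and Qin [20] showed that $e(\Gamma,G)\neq0$ forces $G$ to be soluble, and metabelian if $\Gamma$ is abelian. For the associated skew braces, Truman's Hall theorem [18] gives Hall subbraces, and Damele and Ercan [10] proved that the Fitting subgroup of $G$ is an ideal. These results do not give counts.
* Tsang [19] determined the groups $G$ with $e(C_n,G)\ne0$. The value of $e(C_n,G)$ is known for prime powers $n$ [5, 14], for nilpotent $G$ [6], for squarefree $n$ (Alabdali and Byott [1]), and for certain degrees $p^aq$ [3, 8].
* Byott [6] and Byott and Childs [7] gave families of abelian groups $\Gamma$ for which every structure has type $\Gamma$. The existence of a non-abelian structure is decided in [7] for abelian groups of even or prime-power order.

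### Notation

The holomorph $\operatorname{Hol}(G)$ consists of the *affine* permutations of $G$, that is, the maps
$$t(g)=t(1)\lambda_t(g)=\mu_t(g)t(1),\qquad \lambda_t,\mu_t\in\operatorname{Aut}(G).$$
Both $t\mapsto\lambda_t$ and $t\mapsto\mu_t$ are homomorphisms, and $t(gh)=t(g)\lambda_t(h)=\mu_t(g)t(h)$.

For $S\le\operatorname{Hol}(G)$, let $\operatorname{reg}(\Gamma,S)$ be the number of *regular embeddings* $\Gamma\to S$, meaning homomorphisms under which $\Gamma$ acts regularly on $G$. By [4, 11], Hopf–Galois structures of type $G$ correspond to the orbits of the free action of $\operatorname{Aut}(G)$ on regular embeddings. Thus
$$e(\Gamma,G)=\operatorname{reg}(\Gamma,\operatorname{Hol}(G))/|\operatorname{Aut}(G)|.$$

A regular embedding $\beta$ identifies $\Gamma$ with $G$ by $\gamma\mapsto\beta(\gamma)(1)$. Write $\circ$ for the operation of $\Gamma$. A Hopf–Galois structure is then the same as a second group operation on the set $\Gamma$, written by juxtaposition, for which every translation
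$$g\mapsto a\circ g=a\lambda_a(g)=\mu_a(g)a$$
is affine. We call this a *structure* on $\Gamma$. It is a skew brace with multiplicative group $\Gamma$ [17]. It is called abelian or nilpotent if its type is. The opposite operation is also a structure, with $\lambda$ and $\mu$ exchanged.

For a structure $B$, let $\operatorname{Aut}^\lambda(B)$ be the group of automorphisms of the second operation that commute with every $\lambda_a$. A *bihomomorphism* from $B$ to a group is a map which is a homomorphism for both operations.

### New results

Let $P,Q$ be Hall subgroups of $G$ of coprime orders with $G=PQ$. A **splitting** for $(P,Q)$ is an ordered pair $(X,Y)$ of normal subgroups of $G$ such that, with $Z=X\cap Y$:

* **(S1)** $XY=[P,Q]$ and $[X,Y]=1$;
* **(S2)** $Z\le X'\cap Y'$;
* **(S3)** $Z\cap P$ centralizes $Q$, and $Z\cap Q$ centralizes $P$.

If $[P,Q]$ is abelian, a splitting is just a $G$-invariant decomposition $[P,Q]=X\times Y$.

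Let $T(P,Q;X,Y)$ be the group of all $t\in\operatorname{Hol}(G)$ such that $t(P)=P$, the automorphism $\lambda_t$ preserves $X$ and $Y$ and fixes $Z\cap Q$ pointwise, and
$$\mu_t(b)\in bX,\qquad \lambda_t(b)\in bY\qquad\text{for all }b\in Q.$$

Fix a partition $\pi_1,\dots,\pi_k$ of the primes dividing $|G|$. An **orientation** $\xi$ of $G$ consists of a Hall $\pi_i'$-subgroup $Q_i$ and a splitting $(X_i,Y_i)$ for $(P_i,Q_i)$, for each $i$. Here $P_i=\bigcap_{j\ne i}Q_j$, which is a Hall $\pi_i$-subgroup. Put
$$T_i^\xi=T(P_i,Q_i;X_i,Y_i)\cap\bigcap_{j\ne i}T(Q_j,P_j;Y_j,X_j),$$
and let $S_i^\xi\le\operatorname{Hol}(P_i)$ be the group it induces on $P_i$. None of these definitions involves $\Gamma$.

**Theorem A.** *Let $\Gamma=\Gamma_1\times\dots\times\Gamma_k$, where $\Gamma_i$ is a $\pi_i$-group, and let $G$ be a soluble group of the same order. Then*
$$e(\Gamma,G)=\frac1{|\operatorname{Aut}(G)|}\sum_{\xi}\ \prod_{i=1}^k\operatorname{reg}(\Gamma_i,S_i^\xi),$$
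*where $\xi$ runs over the orientations of $G$.*

For nilpotent $\Gamma$, take the $\Gamma_i$ to be the Sylow subgroups. Since insoluble types do not occur, the theorem then covers every type. If $G$ is also nilpotent, there is one orientation, with $X_i=Y_i=1$ and $S_i^\xi=\operatorname{Hol}(P_i)$, and we recover (1). Like (1), the theorem is a reduction to prime-power order: once $\xi$ is fixed, the choices at different primes are independent.

For abelian $\Gamma$ there is a more explicit description.

**Theorem B.** *Let $\Gamma$ be abelian. The structures on $\Gamma$ correspond bijectively to the following data:*

1. *an ordered internal direct decomposition $\Gamma=U\times D\times V$, with trivial factors allowed;*
2. *abelian structures on $U$ and $V$, and a nilpotent structure on $D$;*
3. *bihomomorphisms $\sigma:D\to\operatorname{Aut}^\lambda(U)$ and $\tau:D\to\operatorname{Aut}^\lambda(V)$ such that no non-identity element of $U$ or $V$ is fixed by all of $D$.*

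*The corresponding type is $(U\times V)\rtimes_{(\sigma,\tau)}D$, formed using the second operations.*

By [6], the structures in item 2 are direct products of structures on Sylow subgroups.

Let $r(m)$ and $\omega(m)$ be the product and the number of the distinct primes dividing $m$, and let $\varphi$ be Euler's function. Call $G$ *admissible* if $G\cong C_m\rtimes_\theta D$ with $\gcd(m,|D|)=1$, where:

* $D$ is the direct product of a cyclic group of odd order and a $2$-group $D_2$ which is cyclic, dihedral (including $C_2\times C_2$) or generalized quaternion;
* $\theta(D)$ is cyclic and acts non-trivially on the Sylow $p$-subgroup of $C_m$ for each $p\mid m$;
* if $\theta(D_2)\neq1$, then $D_2\cap\ker\theta$ is cyclic.

**Theorem C.** *Let $G$ have order $n$. If $G$ is admissible and $h=|\theta(D)|$, then*
$$e(C_n,G)=\frac{2^{\omega(m)}\,\varphi(h)\,n}{\operatorname{lcm}\bigl(h,\ r(n),\ \gcd(4,n)\bigr)}.$$
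*Otherwise $e(C_n,G)=0$. Moreover,*
$$e(C_n)=\sum_{\substack{md=n\\ \gcd(m,d)=1}}2^{\omega(m)}\frac m{r(m)}\sum_{r(d)\mid k\mid d}\varepsilon(d,k)\,\varphi(d/k)\prod_{p\mid m}\bigl(\gcd(k,p-1)-1\bigr),$$
*where $\varepsilon(d,k)=2$ if $8\mid d$ and $4\nmid k$, and $\varepsilon(d,k)=1$ otherwise.*

The determination of the types that occur is due to Tsang [19]. The counts for general $n$ are new. The case $m=1$ is [6, Theorem 2], and the squarefree case is [1, Theorem 1].

Finally, we determine when the structures counted by (1) are all the structures.

**Theorem D.** *For nilpotent $\Gamma$ the following are equivalent:*

1. *$e(\Gamma)=\prod_p e(\Gamma_p)$, that is, every structure on $\Gamma$ is nilpotent;*
2. *for each $p\mid n$ and each structure $B$ on $\Gamma_p$, the order of $\operatorname{Aut}^\lambda(B)$ is coprime to $n/|\Gamma_p|$.*

*If $\Gamma$ is abelian, they are also equivalent to:*

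3. *for each $p\mid n$, the order of $\operatorname{Aut}(\Gamma_p)$ is coprime to $n/|\Gamma_p|$.*

**Corollary E.** *Let $\Gamma$ be abelian. Every structure on $\Gamma$ has type $\Gamma$ if and only if condition 3 holds, every $\Gamma_p$ is cyclic or of order $p^2$, and $4\nmid n$. Every structure is abelian if and only if the same conditions hold with $8\nmid n$ in place of $4\nmid n$.*

We use standard facts about Hall subgroups, transfer and coprime action [15, 16]. Our conventions are $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and $P^G$ denotes the normal closure of $P$ in $G$.

## 2. The splitting attached to a structure

Consider a structure on $\Gamma$, and let $G$ denote the set $\Gamma$ with its second operation. We use the familiar triply factorized group $H=G\rtimes_\lambda\Gamma$ (compare [2, 17]). Write $\hat a$ for the copy of $a$ in the complement $\Gamma$, and put
$$C=\{\hat a:a\in\Gamma\},\qquad A=\{a\hat a:a\in\Gamma\}.$$
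These are subgroups isomorphic to $\Gamma$, with $A\cap C=1$ and $H=AC$. They act on $G$ by conjugation through $\lambda$ and $\mu$ respectively.

**Proposition 1.** *Suppose that $G$ is soluble and $(\Gamma,\circ)=P\times Q$, with $P$ a $\pi$-group and $Q$ a $\pi'$-group. Then $P$ and $Q$ are Hall subgroups of $G$, and*
$$X=\langle b^{-1}(a\circ b)a^{-1}:a\in P,\ b\in Q\rangle,\qquad Y=\langle a^{-1}(a\circ b)b^{-1}:a\in P,\ b\in Q\rangle$$
*are normal in $H$ and form a splitting for $(P,Q)$. Translations by elements of $P$ lie in $T(P,Q;X,Y)$, and translations by elements of $Q$ lie in $T(Q,P;Y,X)$.*

*Proof.* Write $A=A_1\times A_2$ and $C=C_1\times C_2$, corresponding to $P\times Q$.

**Step 1: Hall subgroups.** This is a standard argument for factorized groups [2]. The group $H$ is $\pi$-separable. So there are a Hall $\pi$-subgroup $S\ge A_1$ and elements $a\in A$, $c\in C$ with $C_1\le S^{ac}$. Then $S^a$ contains both $A_1$ and $C_1$. Comparing orders, $H_1=A_1C_1$ is a Hall $\pi$-subgroup of $H$. Similarly, $H_2=A_2C_2$ is a Hall $\pi'$-subgroup. Their intersections with $G$ are $P$ and $Q$.

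**Step 2: $X$ and $Y$ are normal and commute.** For $a\in P$ and $b\in Q$,
$$\hat b(a\hat a)\hat b^{-1}(a\hat a)^{-1}=\lambda_b(a)a^{-1}=b^{-1}(a\circ b)a^{-1}.$$
Thus $X=[A_1,C_2]$, and likewise $Y=[A_2,C_1]$.

We adapt Itô's argument [13]. Fix $a_2\in A_2$ and $c_1\in C_1$. For $a\in A_1$ and $c\in C_2$, define $a^*\in A_1$ and $c^*\in C_2$ by $a^{c_1}\in C_1a^*$ and $c^{a_2}\in A_2c^*$. Then
$$[a,c]^{a_2}=[a,c^*],\qquad [a,c]^{c_1}=[a^*,c].$$
So $a_2$ and $c_1$ normalize $X$ and induce commuting automorphisms of it. Also $A_1$ and $C_2$ normalize $[A_1,C_2]$. Hence $X\trianglelefteq H$ and $[X,Y]=1$. By symmetry $Y\trianglelefteq H$. In particular,
$$a\circ b\equiv ba\pmod X,\qquad a\circ b\equiv ab\pmod Y\qquad(a\in P,\ b\in Q).\tag{2}$$

**Step 3: $XY=[P,Q]$.** By (2), $[P,Q]\le XY$. For the converse we use the centralizer argument of [6]. The subgroup $Q^G=O^\pi(G)$ is characteristic, so $(\Gamma,\circ)$ acts on the set $G/Q^G$. The factor $P$ acts transitively. The image of $Q$ centralizes a transitive group, so it is semiregular. It is therefore trivial, because $|G/Q^G|$ is a $\pi$-number.

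Thus $a\circ b\equiv a\pmod{Q^G}$, and similarly $a\circ b\equiv b\pmod{P^G}$. It follows that $X,Y\le P^G\cap Q^G=[P,Q]$. This proves (S1).

**Step 4: an abelian quotient.** Let $X/N$ be the largest abelian $\pi$-quotient of $X$. We claim that
$$C_{X/N}(C_2)=1\qquad\text{and}\qquad [X,A_2]\le N.\tag{3}$$
In this step we work in $H/N$, keeping the same names for subgroups. The $\pi$-group $M=XA_1$ is normalized by $H_2$, which acts trivially on $M/X$. By coprime action,
$$X\le[M,C_2]=[M,C_2,C_2]\le[X,C_2].$$
Since $X$ is abelian, $C_X(C_2)=1$.

Coprime action also gives $M=X\,C_M(H_2)$, so $C_M(C_2)=C_M(H_2)$. The normal $\pi$-subgroup $X$ lies in $H_1$. Write $x\in X$ as $ac$ with $a\in A_1$ and $c\in C_1$. Then $c=a^{-1}x\in C_M(C_2)$. So $A_2$ centralizes both $c$ and $a$, and hence $x$. This proves (3).

**Step 5: the intersection.** Return to $H$. The group $Z=X\cap Y$ is central in $XY$. Let $X_1=X\cap H_1$. This is a Hall $\pi$-subgroup of $X$ containing $Z_\pi$.

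For $s\in A_2$ and $x=ac\in X_1$, with $a\in A_1$ and $c\in C_1$, we have $[x,s]=[c,s]\in X\cap Y=Z$. Hence $x\mapsto[x,s]$ is a homomorphism $X_1\to Z$, so $A_2$ centralizes $X_1'$.

The transfer $X\to X_1/X_1'$ sends $z\in Z_\pi$ to $z^{|X:X_1|}X_1'$. Therefore
$$Z_\pi\cap N=Z_\pi\cap X'\le X_1'.$$
So $A_2$ centralizes $Z_\pi\cap N$. By (3) it also centralizes $Z_\pi/(Z_\pi\cap N)$, and so by coprimality it centralizes $Z_\pi$.

Exchanging $A$ and $C$ exchanges $X$ and $Y$, and shows that $C_2$ centralizes $Z_\pi$ too. Now (3) gives $Z_\pi\le N$, so $Z_\pi\le X'$. By the same symmetry $Z_\pi\le Y'$. Exchanging $\pi$ and $\pi'$ shows that $H_1$ centralizes $Z_{\pi'}$ and that $Z_{\pi'}\le X'\cap Y'$. This proves (S2) and (S3).

The assertion about translations follows from (2), the normality of $X$ and $Y$ in $H$, and $[Z_{\pi'},H_1]=[Z_\pi,H_2]=1$. ∎

## 3. Proof of Theorem A

The next proposition shows that a splitting forces the required commutation between different primes.

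**Proposition 2.** *Let $(X,Y)$ be any splitting for $(P,Q)$, where $P$ is a Hall $\pi$-subgroup of $G$. Put $T=T(P,Q;X,Y)$ and $T^*=T(Q,P;Y,X)$.*

1. *The kernel of the restriction $T\to\operatorname{Hol}(P)$ is a central $\pi'$-subgroup of $T$.*
2. *Every $\pi$-element of $T$ commutes with every $\pi'$-element of $T^*$.*

*Proof.* The group $Z=X\cap Y$ is abelian and normal, with $Z_\pi=Z\cap P$ and $Z_{\pi'}=Z\cap Q$. Let $E$ be the group of affine maps $e$ which induce the identity on $G/Z$ and for which $\mu_e$ is trivial on $Z$. It is normalized by $T$ and $T^*$.

Each $e\in E$ has the form $e(g)=f(g)g$, where $f:G\to Z$ is constant on cosets of $Z$. Composition corresponds to pointwise multiplication of these functions. So $E$ is abelian, and $E_\pi$ and $E_{\pi'}$ consist of the maps whose functions take values in $Z_\pi$ and $Z_{\pi'}$ respectively.

Let $e\in E_{\pi'}$. By (S3), $P^G$ centralizes $Z_{\pi'}$. Thus $g\mapsto\mu_e(g)g^{-1}$ restricts to a homomorphism $P^G\to Z_{\pi'}$. This homomorphism is trivial, since $P^G$ is generated by $\pi$-elements. Hence $f$ is constant on cosets of $P^G$.

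Every $t\in T$ induces the identity on $G/P^G$, because $t(ba)=\mu_t(b)t(a)\in bXP$ for $b\in Q$ and $a\in P$. Also $\mu_t$ is trivial on $Z_{\pi'}$, since $\lambda_t$ is and $t(1)\in P$. Therefore
$$t(e(g))=f(g)t(g)=f(t(g))t(g)=e(t(g)).$$
So $T$ centralizes $E_{\pi'}$. Symmetrically, $T^*$ centralizes $E_\pi$, and the function of an element of $E_\pi$ is constant on cosets of $Q^G$.

(1) Suppose $t\in T$ fixes $P$ pointwise. Then $t=\lambda_t=\mu_t$. It fixes $Z$ pointwise, and it fixes $Q$ pointwise modulo both $X$ and $Y$. Thus $t\in E$. The $\pi$-part of $t$ is a power of $t$, so its function is trivial on $P$. That function is constant on cosets of $Q^G$, so it is trivial everywhere. Hence $t\in E_{\pi'}$, as required.

(2) Let $t\in T$ and $u\in T^*$. For $a\in P$ and $b\in Q$, the definitions give
$$tu(ba)\equiv u(b)t(a)\equiv ut(ba)\pmod X,$$
$$tu(ab)\equiv t(a)u(b)\equiv ut(ab)\pmod Y.$$
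Moreover $\mu_t$ and $\mu_u$ commute on $Z$, since they are trivial on $Z_{\pi'}$ and $Z_\pi$ respectively. Thus $[t,u]\in E$.

If $t$ is a $\pi$-element, then $t^u$ is a $\pi$-element of $\langle t\rangle E=(\langle t\rangle E_\pi)\times E_{\pi'}$. So $[t,u]$ lies in the $\pi$-group $\langle t\rangle E_\pi$. If $u$ is a $\pi'$-element, the symmetric argument shows that $[t,u]$ is a $\pi'$-element. When both hold, $[t,u]=1$. ∎

*Proof of Theorem A.* Let $\beta:\Gamma\to\operatorname{Hol}(G)$ be a regular embedding. Applying Proposition 1 to each $\pi_i$ gives an orientation $\xi(\beta)$ with $\beta(\Gamma_i)\le T_i^{\xi(\beta)}$. Restriction to $P_i$ gives regular embeddings $\beta_i:\Gamma_i\to S_i^{\xi(\beta)}$. We show that every choice of an orientation $\xi$ and regular embeddings $\beta_i:\Gamma_i\to S_i^\xi$ arises from exactly one $\beta$.

By Proposition 2(1), the kernel of $T_i^\xi\to S_i^\xi$ is a central $\pi_i'$-group. By the Schur–Zassenhaus theorem, $\beta_i$ has a unique lift to a homomorphism $\Gamma_i\to T_i^\xi$. This proves uniqueness.

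By Proposition 2(2), the images of these lifts commute pairwise, so they define a homomorphism $\beta:\Gamma\to\operatorname{Hol}(G)$. Since the $\Gamma_i$ have coprime orders, the stabilizer of $1$ is the product of its intersections with the $\Gamma_i$. These are trivial, so $\beta$ is regular.

It remains to check that $\xi(\beta)=\xi$. The orbit of $1$ under $\prod_{j\ne i}\Gamma_j$ lies in $Q_i$, and equals $Q_i$ by counting. Let $(X,Y)$ be the splitting for $(P_i,Q_i)$ given by Proposition 1. The generators of $X$ and $Y$ are the elements $b^{-1}\mu_a(b)$ and $\lambda_a(b)b^{-1}$, so $X\le X_i$ and $Y\le Y_i$.

As $XY=X_iY_i$, Dedekind's law gives $X_i=XZ_i$, where $Z_i=X_i\cap Y_i$. Since $Z_i$ is central in $X_i$, we have $X_i'=X'$. By (S2), $Z_i\le X$, so $X=X_i$. Likewise $Y=Y_i$. ∎

**Example.** Let $G=S_4$. There are $12$ pairs $(P,Q)$ with $|P|=8$ and $|Q|=3$. Each has exactly two splittings, $(A_4,1)$ and $(1,A_4)$. No non-trivial automorphism centralizes one of $P,Q$ and normalizes the other. So each $S_i^\xi$ is the group of left translations or the group of right translations. For nilpotent $\Gamma$ of order $24$ we obtain $e(\Gamma,S_4)=24\cdot8\cdot2/24=16$ if $\Gamma\cong D_8\times C_3$, and $e(\Gamma,S_4)=0$ otherwise.

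## 4. Proof of Theorem B

**From data to a structure.** Form $G=(U\times V)\rtimes D$, and identify $G$ with $\Gamma$ by $udv\leftrightarrow u\circ d\circ v$. The translations by $u_0\in U$, $v_0\in V$ and $d_0\in D$ send $udv$ respectively to
$$u_0\cdot\lambda_{u_0}(u)\,d\,v,\qquad u\,d\,\lambda_{v_0}(v)\cdot v_0,\qquad d_0\cdot\sigma(d_0)^{-1}(u)\,\lambda_{d_0}(d)\,v.\tag{4}$$
In (4), the maps $\lambda$ are those of the three given structures. The first two translations are affine because $\sigma$ and $\tau$ take values in $\operatorname{Aut}^\lambda$. The third is affine because the bihomomorphisms $\sigma,\tau$ have abelian images and satisfy $\sigma\lambda_{d_0}=\sigma$ and $\tau\lambda_{d_0}=\tau$. So we obtain a structure.

**The structure determines the data.** Put $W=U\times V$. The $p$-group $D_p$ has no non-trivial fixed point on the $p$-group $C_{W_p}(D_{p'})$, so the latter is trivial. Thus $W_p=[W_p,D_{p'}]$ for all $p$. Hence $W$ is the nilpotent residual of $G$, the smallest normal subgroup with nilpotent quotient.

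The group $D$ normalizes every $\Gamma_{p'}=W_{p'}D_{p'}$. An element of $W_p$ normalizing $\Gamma_{p'}$ centralizes it, and so is trivial. Therefore $D=\bigcap_pN_G(\Gamma_{p'})$.

By (4), and because the structures on $U$ and $V$ are direct products over primes,
$$U_p=[W_p,\lambda(\Gamma_{p'})],\qquad V_p=[W_p,\mu(\Gamma_{p'})].$$
So $U,D,V$ are determined. Their structures are recovered by restriction, and $\sigma,\tau$ by conjugation.

**Every structure arises.** Take any structure on $\Gamma$, with group $G$. By Itô's theorem [13], the product $H=AC$ of two abelian groups is metabelian. So the nilpotent residual $W$ of $G$ is abelian. By Proposition 1, the $\Gamma_{p'}$ are Hall subgroups of $G$. Let
$$D=\bigcap_pN_G(\Gamma_{p'})$$
be the associated system normalizer. In a soluble group with abelian nilpotent residual, every system normalizer complements that residual [16, 9.2.7]. So $G=W\rtimes D$, and $D$ is nilpotent.

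A $q'$-subgroup normalizing $\Gamma_{q'}$ lies in it. Hence $D_p\le\Gamma_p$ and $\Gamma_{p'}=W_{p'}D_{p'}$. Also $C_{W_p}(\Gamma_{p'})\le W\cap D=1$. Thus $W_p=[W_p,\Gamma_{p'}]$ and $C_W(D)=1$.

Let $(X_p,Y_p)$ be the splitting for $(\Gamma_p,\Gamma_{p'})$ given by Proposition 1. Then $W_p\le X_pY_p\le W$, and (S2) gives $X_p\cap Y_p=1$. Put
$$U_p=O_p(X_p),\quad V_p=O_p(Y_p),\quad U=\prod_pU_p,\quad V=\prod_pV_p.$$
Then $W=U\times V$. These subgroups are normal in $H$. In particular they are $\lambda$-invariant, and so closed under $\circ$.

Since $X_p\cap Y_p=1$, the congruences (2) give
$$u\circ b=ub,\qquad v\circ b=bv,\qquad d\circ d'=dd'\tag{5}$$
for $u\in U_p$, $v\in V_p$, $b\in\Gamma_{p'}$, $d\in D_p$ and $d'\in D_{p'}$.

For $a\in\Gamma_p$ and $q\neq p$, both $\lambda_a$ and $\mu_a$ preserve $\Gamma_{q'}$, which contains $a$ and is a subgroup for both operations. With $u,v,d$ as in (5), the automorphisms $\lambda_u$ and $\mu_v$ fix $\Gamma_{p'}$ pointwise, and $\lambda_d$ preserves $W_{p'}D_{p'}=\Gamma_{p'}$. So all three preserve $D$.

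In particular $d\circ D=D$. The stabilizer of the set $D$ in $(\Gamma,\circ)$ is contained in $D$ and contains every $D_p$. By counting it equals $D$, so $D$ is a subgroup of $(\Gamma,\circ)$.

Next, $u\circ g=g\lambda_g(u)\in gU$ for every $g$, so $\lambda_u$ is trivial modulo $U$. It preserves the complement $DV$ of $U$, and therefore fixes $DV$ pointwise. Similarly $\mu_v$ fixes $UD$ pointwise. Taking $\circ$-products extends both statements to all $u\in U$ and $v\in V$. Hence
$$u\circ d\circ v=udv\qquad(u\in U,\ d\in D,\ v\in V),$$
and $(\Gamma,\circ)=U\times D\times V$.

Let $\sigma,\tau$ be the conjugation actions of $D$ on $U,V$. Since $\lambda_u$ and $\mu_v$ fix $D$ pointwise, and $\mu_v=\lambda_v$ on $V$, these actions take values in $\operatorname{Aut}^\lambda(U)$ and $\operatorname{Aut}^\lambda(V)$.

For $d\in D$, the automorphism $\lambda_d$ acts on $U$ as $\sigma(d)^{-1}$ and trivially on $V$. Thus, for all $d'\in D$,
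$$\sigma(\lambda_d(d'))=\sigma(d)^{-1}\sigma(d')\sigma(d),\qquad\tau(\lambda_d(d'))=\tau(d').$$
It follows that $\sigma(d\circ d')=\sigma(d')\sigma(d)$ and $\tau(d\circ d')=\tau(d)\tau(d')$. Since $\circ$ is commutative, both maps are bihomomorphisms. The fixed-point condition is $C_W(D)=1$. So the structure arises from data of the stated kind. ∎

## 5. Proof of Theorem C

For a structure $B$ on a cyclic group, let $I$ be the normal subgroup, for the second operation, generated by the elements $\lambda_a(b)b^{-1}$. A homomorphism for the second operation is a bihomomorphism exactly when it kills $I$. The group $B/I$ is a quotient of $(B,\circ)$, so it is cyclic. Call its order $k(B)$. Bihomomorphisms from $B$ thus correspond to homomorphisms from $C_{k(B)}$.

We use the following known facts about $C_{p^v}$, $v\ge1$ [4, 5, 14]. All its structures have cyclic type if $p$ is odd or $p^v=2$. For $p^v=4$ there is exactly one structure of non-cyclic type. For $p=2$ and $v\ge3$, the non-cyclic types are the dihedral and generalized quaternion groups, with $2^{v-2}$ structures of each type.

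**Lemma 3.** *The structures of cyclic type on $C_{p^v}$ correspond to the residues $c$ modulo $p^v$ divisible by $\operatorname{lcm}(p,\gcd(4,p^v))$, and then $k=\gcd(c,p^v)$. A structure of non-cyclic type has $k=2$, and its subgroup $I$ is cyclic for the second operation.*

*Proof.* By the Hull–Dobell theorem [12], the map $x\mapsto(1+c)x+b$ is a single cycle on $\mathbb Z/p^v$ exactly when $b$ is a unit and $c$ is as stated. Conjugation by a unique automorphism makes $b=1$. The subgroup $I$ is generated by $c$.

In the non-cyclic case $I$ is proper, because $\lambda$ is an action of a $2$-group on a $2$-group. Cyclic quotients of dihedral and quaternion groups have order at most $2$, so $k=2$. Thus $I$ is the unique subgroup of index $2$ in $(B,\circ)$. For the types $C_2\times C_2$ and $Q_8$, all maximal subgroups are cyclic. For the other types, the cyclic maximal subgroup is characteristic, hence closed under $\circ$, hence equal to $I$. ∎

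Nilpotent structures are direct products over primes, and $k$ is multiplicative. Lemma 3 therefore gives two counts.

* **(a)** The number of nilpotent structures on $C_d$ with a given value of $k$ is $\varepsilon(d,k)\varphi(d/k)$ if $r(d)\mid k\mid d$, and zero otherwise.
* **(b)** Fix a nilpotent type that occurs on $C_d$, and fix $h\mid d$, with $4\nmid h$ if the type is non-cyclic. The number of structures of this type with $h\mid k$ is $d/\operatorname{lcm}(h,r(d),\gcd(4,d))$.

Apply Theorem B to $\Gamma=C_n$. The orders of $U,D,V$ are pairwise coprime. Put $m=|U||V|$ and $d=|D|$. For given $m$, there are $2^{\omega(m)}$ choices of $(U,V)$.

For every abelian structure on $C_{2^v}$, the group $\operatorname{Aut}^\lambda$ is a $2$-group. This is clear for cyclic type. For type $C_2\times C_2$ it is the centralizer of an involution in $S_3$. The fixed-point condition therefore forces $m$ to be odd. Consequently there are $m/r(m)$ choices for the structures on $U$ and $V$, all of cyclic type.

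The pair $(\sigma,\tau)$ now amounts to a homomorphism $C_{k(D)}\to(\mathbb Z/m)^\times$ whose component at each $p\mid m$ is non-trivial. Since $k=k(D)$ is coprime to $m$, the number of these is $\prod_{p\mid m}(\gcd(k,p-1)-1)$. This product vanishes for even $m$. Together with (a), this proves the formula for $e(C_n)$.

By Lemma 3, every resulting type is admissible. An admissible group $G$ determines $m$, the order of its nilpotent residual. It also determines the isomorphism class of $D$ and the subgroup $\Theta=\theta(D)\le(\mathbb Z/m)^\times$.

Conversely these invariants determine $G$, because two surjections $D\to\Theta$ satisfying the kernel condition differ by an automorphism of $D$. This is clear on cyclic Sylow subgroups. On a non-cyclic $D_2$ it holds because $\operatorname{Aut}(D_2)$ is transitive on the cyclic maximal subgroups.

Finally, the number of surjections $C_k\to\Theta$ is $\varphi(h)$ if $h\mid k$, and zero otherwise. By (b),
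$$e(C_n,G)=2^{\omega(m)}\cdot\frac m{r(m)}\cdot\varphi(h)\cdot\frac d{\operatorname{lcm}(h,r(d),\gcd(4,d))}.$$
As $m$ is odd and coprime to $d$, this is the stated formula. ∎

For example, the formula gives $e(C_{12})=2+4=6$ and $e(C_{24})=6+12=18$, the two terms coming from $m=1$ and $m=3$.

## 6. Proofs of Theorem D and Corollary E

### Conditions 1 and 2 are equivalent

Suppose that $B$ is a structure on $\Gamma_p$ and that $\alpha\in\operatorname{Aut}^\lambda(B)$ has prime order $q\ne p$, with $q\mid n$. Let $\Gamma_{p'}$ act on $B$ through a surjection onto $\langle\alpha\rangle$. The group $G=B\rtimes\Gamma_{p'}$ is not nilpotent. The rule
$$(a,b):xy\longmapsto(a\circ x)\,y\,b^{-1}\qquad(a,x\in\Gamma_p,\ b,y\in\Gamma_{p'})$$
is a regular action of $\Gamma$ on $G$. It is affine because $\alpha$ commutes with every $\lambda_a$. So condition 1 fails.

Conversely, suppose that $\Gamma$ has a non-nilpotent structure. The group $H$ of Section 2 is then soluble and not nilpotent. Choose a non-nilpotent quotient $\bar H$ of least order. It has trivial Frattini subgroup and a unique minimal normal subgroup $M$, say a $p$-group. Thus $M$ is its Fitting subgroup and is self-centralizing. Since $\bar H/M$ is nilpotent, the Sylow $p$-subgroup of $\bar H$ is normal, and so equals $M$.

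Put $H_p=A_pC_p$, a Sylow subgroup of $H$ by Step 1 of Proposition 1. By the Frattini argument, $N_H(H_p)$ maps onto $\bar H$. Hence $N_H(H_p)\ne H_pC_H(H_p)$.

Suppose $ac$ normalizes $H_p$, where $a\in A$ and $c\in C$. Then $H_p^a=H_p^{c^{-1}}$ contains both $A_p$ and $C_p$, so $a$ and $c$ both normalize $H_p$. It follows that, for some prime $q\neq p$, a $q$-element $s\in A\cup C$ normalizes $H_p$ without centralizing it.

Since $H/G$ is nilpotent, $s$ centralizes $H_p/(H_p\cap G)$. By coprime action it acts non-trivially on $H_p\cap G$. This group is $\Gamma_p$ with the restricted structure $B$. If $s\in C$, then $s$ commutes with $C_p$, so $q$ divides $|\operatorname{Aut}^\lambda(B)|$. If $s\in A$, the same holds for the opposite of $B$. So condition 2 fails.

### A lemma on nilpotent rings

For a nilpotent ring $R$, write $1+R$ for the group $R$ under $x\circ y=x+y+xy$.

**Lemma 4.** *Let $p$ be odd, and let $\mathcal O$ be the ring of integers of the unramified extension of $\mathbb Q_p$ of degree $f$. If $R\ne0$ is a finite commutative nilpotent $\mathcal O$-algebra, then $1+R$ has a direct factor $(C_{p^j})^f$ for some $j\ge1$.*

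*Proof.* Suppose not, and let $p^m$ be the exponent of $1+R$. Each cyclic factor occurs fewer than $f$ times, so
$$\operatorname{rank}\,(1+R)^{p^{m-k}}<kf\qquad(1\le k\le m).\tag{6}$$
We derive a contradiction from (6). Choose $x$ such that $1+x$ has order $p^m$, and replace $R$ by the subalgebra generated by $x$. This preserves both (6) and the exponent.

Let $d_i$ be the dimension of $p^iR/p^{i+1}R$ over $\mathcal O/p$. For $i\ge1$, the quotient $(1+p^iR)/(1+p^{i+1}R)$ is elementary abelian of rank $fd_i$. Since $p$ is odd,
$$(1+p^iy)^p\equiv1+p^{i+1}y\pmod{p^{i+2}R}.$$
Descending induction gives $(1+p^iR)^p=1+p^{i+1}R$. Hence $1+p^iR\le(1+R)^{p^{i-1}}$, and (6) yields $d_i\le m-i$ for $1\le i\le m$. In particular $p^mR=0$.

The algebra $R/pR$ has basis $x,\dots,x^{d_0}$. Counting the solutions of $y^p=0$ shows that $1+R/pR$ has rank $f(d_0-\lfloor d_0/p\rfloor)$. Thus (6) gives $d_0\le3(m-1)/2$. In particular $m\ge2$.

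Let $s_k$ be the $\mathcal O$-length of $p^{m-k}R$, for $1\le k\le m$. We have shown that $s_k\le k(k+1)/2$ for $k<m$, and $s_m\le(m-1)(m+3)/2$. Therefore, whenever these terms are defined,
$$s_1\le1,\qquad s_2\le3,\qquad s_3\le6,\qquad s_k<2\cdot3^{k-2}\quad(k\ge4).\tag{7}$$
By nilpotency,
$$p^{m-k}R^j=0\quad\text{whenever }j>s_k.\tag{8}$$

The coefficient $\binom{p^e}{j}$ has $p$-adic valuation $e-v_p(j)$. By (7) and (8), every term of degree $j\ge2$ in $(1+y)^{p^{m-1}}$ vanishes, except possibly when $j=p=3$. So unless $p=3$ and $3^{m-2}R^3\ne0$, we have
$$(1+R)^{p^{m-1}}=1+p^{m-1}R.$$
This is a non-trivial elementary abelian group of order $p^{fs_1}$, contradicting (6) for $k=1$.

It remains to treat $p=3$ with $J=3^{m-2}R^3\ne0$. Then $s_2=3$, so $m\ge3$. The ideal $I=3^{m-2}R^2$ has length $2$, and $3I=I^2=0$ by (8). So $1+I$ is elementary abelian of rank $2f$.

We also have $3^{m-3}R^6\subseteq J$. Indeed, suppose $3^{m-3}R^6\neq0$. Since $s_3\le6$, the module $3^{m-3}R$ over the local ring $\mathcal O\oplus R$ is then uniserial, with minimal submodule $3^{m-3}R^6$. The non-zero submodule $J$ must contain this.

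For $y\in R^2$, (7) and (8) show that the only possible non-zero term of degree at least $2$ in $(1+y)^{3^{m-2}}$ is the cubic term. It lies in $3^{m-3}R^6\subseteq J$, and it vanishes if $y\in R^3$. Taking $y\in R^3$ shows that $(1+R)^{3^{m-2}}$ contains $1+J$. Taking $y\in R^2$ then shows that it contains $1+I$. This contradicts (6) for $k=2$. ∎

### The abelian case of Theorem D

Condition 2, applied to the structures whose two operations coincide, gives condition 3.

Assume condition 3. If $n$ is a prime power, condition 1 is trivial. Otherwise $n$ must be odd, because $|\operatorname{Aut}(\Gamma_p)|$ is even for every odd $p\mid n$.

Suppose there is a non-nilpotent structure. In Theorem B, one of $U,V$ then has a non-trivial Sylow $p$-subgroup $R$, which is a direct factor of $\Gamma_p$. As $D$ has no non-trivial fixed point on $R$, it does not act as a $p$-group. So there is $\alpha\in\operatorname{Aut}^\lambda(R)$ of prime order $q\ne p$, with $q\mid n$.

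An abelian structure on an abelian group is a commutative radical ring, with $x\circ y=x+y+xy$ ([9]; see [6, §5]). Being finite, this ring is nilpotent. Since $\lambda_x(y)=y+xy$, we have $\alpha(xy)=x\alpha(y)$. Thus $R$ is an algebra over
$$\mathbb Z_p[t]/(t^q-1)\cong\mathbb Z_p\times\mathcal O^{(q-1)/f},$$
where $t$ acts as $\alpha$, $f$ is the order of $p$ modulo $q$, and $\mathcal O$ is unramified of degree $f$.

As $\alpha\ne1$, some non-zero ring direct factor of $R$ is an $\mathcal O$-algebra. By Lemma 4, $\Gamma_p$ has a direct factor $(C_{p^j})^f$. Then $p^f-1$, and hence $q$, divides $|\operatorname{Aut}(\Gamma_p)|$. This contradicts condition 3. ∎

### Proof of Corollary E

By Theorem D and (1), each of the two properties holds for $\Gamma$ exactly when condition 3 holds and every $\Gamma_p$ has that property.

Suppose $\Gamma_p$ is non-cyclic of order at least $p^3$. Then it has a non-abelian structure, as in [7]. Indeed, write $\Gamma_p=E\times F$ with $F\ne1$ cyclic and $|E|\ge p^2$. Since $p$ divides $|\operatorname{Aut}(E)|$, there is a non-abelian group $E\rtimes F$. The group $E\times F$ acts regularly on it by left and right translations.

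For cyclic $\Gamma_p$, the types were recalled in Section 5. For $\Gamma_p=C_p\times C_p$ all types are abelian, and a type other than $\Gamma_p$ occurs exactly when $p=2$ [4]. These facts give both assertions. ∎
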